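\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Peh}{\mathcal{P}}
\newcommand{\Reh}{\mathcal{R}}
\newcommand{\Neh}{\mathcal{N}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\lmax}{\bar\lambda}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}


\begin{document}

\title{A direct proof of the regularity of all minimizers\\ of spectral partition problems}
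\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tavares and Zilio proved that, for a large class of costs depending on several Dirichlet eigenvalues of each set, every optimal measurable partition is equivalent to a regular open one, has Lipschitz eigenfunctions and a spectral gap, and satisfies a free boundary condition. We give a short proof of the whole theorem from classical linear elliptic theory. The argument works with the given minimizer, with no approximation or penalization, and quotes no regularity result for free boundaries. Its main tool is a vectorial form of the inequalities of Conti, Terracini and Verzini, which reduces the smoothness of the interfaces to the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\R^N$ and integers $m\ge2$ and $k_1,\dots,k_m\ge1$. We are concerned with the ways of dividing $\Omega$ into sets $\omega_1,\dots,\omega_m$ that minimize a function of the first $k_i$ Dirichlet eigenvalues of each $\omega_i$. Typical costs are
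\[
\sum_{i=1}^m\Big(\sum_{j=1}^{k_i}\lambda_j(\omega_i)^{p_i}\Big)^{1/p_i}
\qquad\text{and}\qquad
\prod_{i=1}^m\prod_{j=1}^{k_i}\lambda_j(\omega_i).
\]
For first eigenvalues the regularity theory is due to \cite{CL07,CL08,CTV,HHT}; see the survey \cite{OV}. For higher eigenvalues, Ramos, Tavares and Terracini \cite{RTT} constructed one regular minimizer, and Tavares and Zilio \cite{TZ} showed that all minimizers are regular. The purpose of this paper is to give a simpler proof of the latter result.

\subsection*{Open and measurable partitions}
We write $\Peh_m(\Omega)$ for the family of $m$-tuples of pairwise disjoint open subsets of $\Omega$, and $\widetilde\Peh_m(\Omega)$ for that of $m$-tuples of measurable subsets whose pairwise intersections have measure zero. For a measurable $\omega\subset\Omega$ put
\[
\widetilde H^1_0(\omega)=\{u\in H^1_0(\Omega): u=0\text{ a.e. in }\Omega\setminus\omega\},\qquad
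\tl_j(\omega)=\inf_{\substack{M\subset\widetilde H^1_0(\omega)\\ \dim M=j}}\ \sup_{u\in M\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}.
\]
The finite values $\tl_j(\omega)$ come with $L^2$-orthonormal eigenfunctions $\phi_j\in\widetilde H^1_0(\omega)$, which satisfy
\begin{equation}\label{eq:eigen}
\int_\Omega\nabla\phi_j\cdot\nabla\psi=\tl_j(\omega)\int_\Omega\phi_j\psi\qquad\forall\psi\in\widetilde H^1_0(\omega).
\end{equation}
For open $\omega$, the usual eigenvalues $\lambda_j(\omega)$ are given by the same formula with $H^1_0(\omega)$.

\subsection*{Cost functional}
Let $F\in C^1(\R^m)$ and $\varphi_i\in C^1((\R^+)^{k_i};\R^+)$ satisfy the hypotheses of \cite{TZ}:
\begin{itemize}
\item[(H1)] all first partial derivatives of $F$ and of the $\varphi_i$ are positive at points with positive coordinates;
\item[(H2)] $F$ and the $\varphi_i$ tend to $+\infty$ when one variable does, the others being fixed and positive;
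\item[(H3)] each $\varphi_i$ is a symmetric function.
\end{itemize}
With $\Phi\big((s_{i,j})_{i,j}\big)=F\big(\varphi_1(s_{1,1},\dots,s_{1,k_1}),\dots,\varphi_m(s_{m,1},\dots,s_{m,k_m})\big)$, the problem is
\begin{equation}\label{eq:problem}
\inf\Big\{\Phi\big((\tl_j(\omega_i))_{i,j}\big):\ (\omega_1,\dots,\omega_m)\in\widetilde\Peh_m(\Omega)\Big\}.
\end{equation}
In agreement with (H2), the cost is $+\infty$ if one of the eigenvalues involved is infinite. We make no other use of (H2).

\subsection*{Main result}
The following is \cite[Theorem 1.1]{TZ}.

\begin{theorem}\label{thm:main}
Let $(\omega_1,\dots,\omega_m)$ attain \eqref{eq:problem}, and let $E_{k_i}$ be the sum of the eigenspaces of $\tl_1(\omega_i),\dots,\tl_{k_i}(\omega_i)$. Exactly one partition $(O_1,\dots,O_m)\in\Peh_m(\Omega)$ has the following properties.

\smallskip
\noindent\emph{Equivalence:} $|\omega_i\triangle O_i|=0$ and $\tl_j(\omega_i)=\lambda_j(O_i)$ for $j\le k_i$. These eigenvalues have $k_i$ linearly independent eigenfunctions in $\widetilde H^1_0(\omega_i)$ that agree quasi-everywhere with corresponding eigenfunctions in $H^1_0(O_i)$.

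\smallskip
\noindent\emph{Regularity of the sets:} $\Gamma=\Omega\setminus\bigcup_iO_i$ is rectifiable and has Hausdorff dimension at most $N-1$. It is the disjoint union of a relatively open set $\Reh$ and a relatively closed set $\Sigma$, where
\begin{itemize}
\item near each point of $\Reh$, the set $\Gamma$ is a $C^{1,\alpha}$ hypersurface, for some $\alpha\in(0,1)$, with a set $O_p$ on one side and a different set $O_q$ on the other;
\item $\Sigma$ has Hausdorff dimension at most $N-2$;
\item for $N=2$, $\Sigma$ is locally finite and $\Reh$ is a locally finite union of curves, which meet at the points of $\Sigma$.
\end{itemize}

\noindent\emph{Spectral gap:} $\tl_{k_i}(\omega_i)<\tl_{k_i+1}(\omega_i)$, so that $\dim E_{k_i}=k_i$.

\smallskip
\noindent\emph{Regularity of the eigenfunctions:} $E_{k_i}\subset\mathrm{Lip}(\overline\Omega)$. For any $L^2$-orthonormal eigenfunctions $\phi_{i,1},\dots,\phi_{i,k_i}$ associated with $\tl_1(\omega_i),\dots,\tl_{k_i}(\omega_i)$, the set $O_i$ is the interior of the support of $\sum_j|\phi_{i,j}|$. At each $x_0\in\Reh$, with adjacent sets $O_p$ and $O_q$,
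\begin{equation}\label{eq:fbc}
\lim_{O_p\ni x\to x_0}\sum_{j=1}^{k_p}a_{p,j}|\nabla\phi_{p,j}(x)|^2=\lim_{O_q\ni x\to x_0}\sum_{j=1}^{k_q}a_{q,j}|\nabla\phi_{q,j}(x)|^2\neq0 .
\end{equation}
Here $a_{i,j}=\partial\Phi/\partial s_{i,j}=\partial_iF\,\partial_j\varphi_i>0$ is evaluated at the eigenvalues of the partition, and $a_{i,j}=a_{i,l}$ whenever $\tl_j(\omega_i)=\tl_l(\omega_i)$.
\end{theorem}

The proof in \cite{TZ}, the only one we know of, approximates the eigenfunctions by solutions of a penalized competitive system and proves uniform H\"older bounds for these. After identifying the limit, it applies the regularity theory of \cite{RTT} (see also \cite{STTZ,TT}), which goes through Reifenberg flatness and boundary Harnack principles on non-tangentially accessible domains. None of these steps occurs below.

In Section~\ref{sec:var} we linearize the cost at the given minimizer and obtain, from two explicit competitors, the domain variation identity \eqref{eq:inner} and the differential inequality \eqref{eq:key}. In Section~\ref{sec:blow} the identity gives a monotone frequency, before any continuity is known. Doubling then shows that no phase can disappear in a blow-up, and Lipschitz continuity follows. Near an $\eps$-flat interface, the inequality traps the difference of the moduli of the two phases between an almost superharmonic and an almost subharmonic function that are only $O(\eps^2)$ apart. This gives the $C^{1,\alpha}$ regularity.

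\subsection*{A remark about the sources of the argument}
For $k_i=1$, the inequality \eqref{eq:key} and its competitor are due to Conti, Terracini and Verzini \cite{CTV}. Our vectorial version is modelled on the subharmonicity of convex functions along harmonic maps into nonpositively curved spaces \cite{GS}. Lemma~\ref{lem:linear} rests on the known formula for the derivative of a symmetric function of the eigenvalues of a matrix \cite{Lewis}, also used in \cite{RTT}. The use of Almgren's frequency for such problems goes back to \cite{GS,CL08,TT}; its form on solid balls is taken from \cite{Kukavica,Zhu}, and its link with doubling from \cite{GL}.

Statements like Lemma~\ref{lem:clean} are known as clean-up lemmas. The one of \cite{CKL}, for scalar phases near flat points, is proved by an iterated comparison with harmonic functions that is a precursor of Lemma~\ref{lem:flat}. That doubling prevents small nodal domains appears in \cite{LL}. In Lemma~\ref{lem:flat}, the bound on the transversal components and the joint use of one component and of the modulus follow the treatment of the vectorial Bernoulli problem by De Silva and Tortone \cite{DT}. The estimate of $\Sigma$ is the argument of Federer and Almgren as presented in \cite[Section 3.4]{Simon}. The idea of obtaining the spectral gap by exchanging eigenfunctions in \eqref{eq:fbc} is that of \cite{TZ}. We prove everything we use from these works.

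\section{The variational argument: extremality conditions}\label{sec:var}

We fix a minimizer $(\omega_1,\dots,\omega_m)$, write $\lambda_{i,j}=\tl_j(\omega_i)$ for $j\le k_i$, and choose any corresponding orthonormal eigenfunctions $\phi_{i,j}$. By (H1) and (H3), $a_{i,j}>0$, and $a_{i,j}=a_{i,l}$ if $\lambda_{i,j}=\lambda_{i,l}$. Split $\R^{k_1+\dots+k_m}$ into the coordinate subspaces $X_i\simeq\R^{k_i}$, and let $X=X_1\cup\dots\cup X_m$. The component in $X_i$ of a map $\bw$ is denoted by $\bw_i$ and called its $i$-th \emph{phase}. Set
\[
u_{i,j}=\sqrt{a_{i,j}}\,\phi_{i,j},\qquad \bu=(u_{i,j})_{i,j},\qquad \Lambda=\diag(\lambda_{i,j}),\qquad \lmax=\max_{i,j}\lambda_{i,j}.
\]
Then $\bu\in H^1_0(\Omega;X)$: at almost every point at most one phase is nonzero. Differential inequalities are meant in the sense of distributions, and $t^\pm=\max(\pm t,0)$.

The first lemma does not use minimality.

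\begin{lemma}\label{lem:sub}
If $g:X_i\to[0,\infty)$ is convex and $1$-Lipschitz with $g(0)=0$, then
\begin{equation}\label{eq:sub}
-\Delta g(\bu_i)\le\lmax|\bu_i|\quad\text{in }\Omega.
\end{equation}
Moreover $|\bu|\le C\dist(\cdot,\partial\Omega)$, and for $w\in\{|\bu_1|,\dots,|\bu_m|,|\bu|\}$ and $B_{2r}(x)\subset\Omega$,
\begin{equation}\label{eq:mean}
\sup_{B_r(x)}w^2\le Cr^{-N}\int_{B_{2r}(x)}w^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_\eps$ be the mollification of $(g-2\eps)^+$ at scale $\eps$. It is convex, $1$-Lipschitz and zero near the origin. For $0\le\eta\in C_c^\infty(\Omega)$ the components of $\eta\,Dg_\eps(\bu_i)$ are thus admissible in \eqref{eq:eigen}. Dropping the nonnegative term that contains $D^2g_\eps$, we get $\int\nabla(g_\eps(\bu_i))\cdot\nabla\eta\le\lmax\int|\bu_i|\eta$. Letting $\eps\to0$ gives \eqref{eq:sub}.

Since $|\bu|=\sum_i|\bu_i|$, each $w$ satisfies $-\Delta w\le\lmax w$, and \eqref{eq:mean} is the local bound for subsolutions \cite[Theorem 8.17]{GT}. If $G$ is the inverse of the Dirichlet Laplacian on $\Omega$, the maximum principle gives $w\le\lmax^nG^nw$ for all $n$. For large $n$, by $L^p$ regularity, $G^nw$ belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$.
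\end{proof}

To first order, the cost can be replaced by the quadratic form
\[
Q(\bw)=\int_\Omega|\nabla\bw|^2-\Lambda\bw\cdot\bw ,\qquad\text{for which } Q(\bu)=0 .
\]

\begin{lemma}\label{lem:linear}
Let $\bu^t\in H^1_0(\Omega;X)$ be defined for small $t>0$. Suppose that all the integrals $\int\nabla u^t_{i,j}\cdot\nabla u^t_{i,l}$ and $\int u^t_{i,j}u^t_{i,l}$ differ by $O(t)$ from those of $\bu$. Then $Q(\bu^t)\ge o(t)$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Fix $i$. Let $B$ and $A$ be the $L^2$ Gram matrices of the functions $u^t_{i,j}/\sqrt{a_{i,j}}$ and of their gradients. Then $M=B^{-1/2}AB^{-1/2}$ satisfies
\[
M=\diag(\lambda_{i,1},\dots,\lambda_{i,k_i})+O(t),\qquad M_{jj}-\lambda_{i,j}=A_{jj}-\lambda_{i,j}B_{jj}+O(t^2).
\]
By the min-max principle, its ordered eigenvalues satisfy $\mu_{i,j}=\lambda_{i,j}+O(t)$ and $\mu_{i,j}\ge\tl_j(\{\bu^t_i\neq0\})$. Equal eigenvalues have equal coefficients, so there is a polynomial $\pi$ with $\pi'(\lambda_{i,j})=a_{i,j}$ for all $j$. Expanding both sides of $\sum_j\pi(\mu_{i,j})=\tr\pi(M)$ gives
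\[
\sum_ja_{i,j}(\mu_{i,j}-\lambda_{i,j})=\sum_ja_{i,j}(M_{jj}-\lambda_{i,j})+O(t^2)=Q(\bu^t_i)+O(t^2).
\]
The sets $\{\bu_i^t\ne0\}$ form a measurable partition. Hence minimality and (H1) yield
\[
0\le\Phi\big((\mu_{i,j})\big)-\Phi\big((\lambda_{i,j})\big)=\sum_{i,j}a_{i,j}(\mu_{i,j}-\lambda_{i,j})+o(t)=Q(\bu^t)+o(t).\qedhere
\]
\end{proof}

\begin{proposition}[Extremality conditions]\label{prop:extremal}
Let $\ell=|\nabla\bu|^2-\Lambda\bu\cdot\bu$. For every Lipschitz vector field $\xi$ with compact support in $\Omega$,
\begin{equation}\label{eq:inner}
\int_\Omega\ell\,\dive\xi=2\int_\Omega\sum_{a,b=1}^N(\partial_a\bu\cdot\partial_b\bu)\,\partial_a\xi_b .
\end{equation}
For every $p$ and every unit vector $\be\in X_p$,
\begin{equation}\label{eq:key}
-\Delta\Big(\bu_p\cdot\be-\sum_{i\ne p}|\bu_i|\Big)\ge-\lmax|\bu|\quad\text{in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
By mollification it suffices to prove \eqref{eq:inner} for smooth $\xi$. Let $\bu^t=\bu\circ(\mathrm{id}+t\xi)^{-1}$. After a change of variables, the integrals in Lemma~\ref{lem:linear} are smooth in $t$, and the derivative of $Q(\bu^t)$ at $0$ is the difference of the two sides of \eqref{eq:inner}. It vanishes by the lemma, applied to $\xi$ and $-\xi$.

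For \eqref{eq:key}, write $\bv=\bu-\bu_p$ and $\beta=\bu_p\cdot\be-|\bv|$. Given $0\le\eta\in C_c^\infty(\Omega)$, let
\[
\bu^t=\bu_p+(t\eta-|\bv|)^+\be+(|\bv|-t\eta)^+\frac{\bv}{|\bv|},
\]
the last term being zero where $\bv=0$. This is a Lipschitz function of $(\bu,t\eta)$. It belongs to $H^1_0(\Omega;X)$, and $\mathbf z=\bu^t-\bu$ satisfies $|\mathbf z|\le t\eta$. Almost everywhere on $\{\bv=0\}$ we have $\nabla\bu^t=\nabla(\bu_p+t\eta\be)$. Almost everywhere on $\{\bv\ne0\}$ we have $\nabla\bu_p=0$ and, with $\hat\bv=\bv/|\bv|$,
\[
|\nabla\bu|^2=\big|\nabla|\bv|\big|^2+|\bv|^2|\nabla\hat\bv|^2,\qquad
|\nabla\bu^t|^2=\big|\nabla(|\bv|-t\eta)\big|^2+\big((|\bv|-t\eta)^+\big)^2|\nabla\hat\bv|^2 .
\]
In both cases,
\begin{equation}\label{eq:pointwise}
|\nabla\bu^t|^2\le|\nabla\bu|^2+2t\,\nabla\beta\cdot\nabla\eta+t^2|\nabla\eta|^2 .
\end{equation}

We check the hypothesis of Lemma~\ref{lem:linear}. By \eqref{eq:sub}, the functionals $T_\pm(\psi)=\int\lmax|\bu_i|\psi-\nabla u_{i,j}^\pm\cdot\nabla\psi$ are nonnegative on nonnegative $\psi\in H_0^1(\Omega)$. Thus $|T_\pm(z_{i,l})|\le tT_\pm(\eta)$, and so $\int\nabla u_{i,j}\cdot\nabla z_{i,l}=O(t)$ for all $i,j,l$. With \eqref{eq:pointwise} this gives
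\[
\int|\nabla\mathbf z|^2=\int|\nabla\bu^t|^2-\int|\nabla\bu|^2-2\int\nabla\bu\cdot\nabla\mathbf z\le Ct .
\]
The lemma therefore applies. Using \eqref{eq:pointwise} and $|\mathbf z|\le t\eta$ again, we find
\[
o(t)\le Q(\bu^t)-Q(\bu)\le2t\int\big(\nabla\beta\cdot\nabla\eta+\lmax|\bu|\eta\big)+O(t^2),
\]
which is \eqref{eq:key}.
\end{proof}

\section{Blow-up limits: Proof of Theorem \ref{thm:main}}\label{sec:blow}

Let $O_i$ be the largest open subset of $\Omega$ such that $|O_i\setminus\omega_i|=0$, and let $\Gamma=\Omega\setminus\bigcup_iO_i$. The $O_i$ are disjoint and do not depend on the choice of eigenfunctions. In $O_i$ all phases other than $\bu_i$ vanish, and $C^\infty_c(O_i)\subset\widetilde H^1_0(\omega_i)$. Hence $\bu$ is smooth in $\Omega\setminus\Gamma$ and
\begin{equation}\label{eq:pde}
-\Delta\bu=\Lambda\bu\quad\text{in }\Omega\setminus\Gamma .
\end{equation}
At this stage the $O_i$ could be empty.

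\subsection{Uniform bounds}

For $B_r(x)\Subset\Omega$ let $\rho(y)=(r^2-|y-x|^2)^+$ and
\[
H(x,r)=\int_{B_r(x)}|\bu|^2,\qquad I(x,r)=\int\rho\,\ell,\qquad h=(r^{-N}H)^{1/2},\qquad \Neh=\frac{I}{2H}+\frac{\lmax r^2}{2}.
\]

\begin{lemma}[Monotonicity]\label{lem:freq}
We have $H>0$ and $2H\Neh\ge\int\rho|\nabla\bu|^2$. The functions $h$ and $\Neh$ are locally absolutely continuous in $r$, and
\begin{equation}\label{eq:freq}
r\,\partial_r\log h=\Neh-\frac{\lmax r^2}{2},\qquad
r\,\partial_r\Neh\ge\frac2H\int_{B_r(x)}\Big|(y-x)\cdot\nabla\bu-\frac I{2H}\bu\Big|^2dy .
\end{equation}
\end{lemma}

\begin{proof}
Take $x=0$. Testing \eqref{eq:eigen} with $\rho\bu$ gives $I=2\int_{B_r}\bu\cdot(y\cdot\nabla\bu)$. By the divergence theorem, $rH'=NH+I$. Also $I'=2r\int_{B_r}\ell$. The field $\xi=\rho y$ has divergence $(N+2)\rho-2r^2$ in $B_r$, so \eqref{eq:inner} reads
\[
rI'=NI+4\int_{B_r}|y\cdot\nabla\bu|^2-2\int\rho\,\Lambda\bu\cdot\bu .
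\]
Where $H>0$ it follows that $r(\log h)'=I/(2H)$ and
\[
r\Big(\frac I{2H}\Big)'=\frac2H\int_{B_r}\Big|y\cdot\nabla\bu-\frac I{2H}\bu\Big|^2-\frac1H\int\rho\,\Lambda\bu\cdot\bu .
\]
Since $\int\rho\,\Lambda\bu\cdot\bu\le\lmax r^2H$, only the positivity of $H$ remains to be proved. If $H(r_1)>0$, then $(\log h)'\le\Neh(r_1)/r$ for $r<r_1$ as long as $H>0$, so $H$ cannot vanish at a positive radius. Thus, if $\bu=0$ near a point $x$, then $\bu=0$ in the largest ball of $\Omega$ centered at $x$. The set of such points is therefore open and closed in $\Omega$. It is empty because $\bu\not\equiv0$.
\end{proof}

Let $K\subset\Omega$ be compact and $r_K=\frac12\dist(K,\partial\Omega)$. As $\Neh(\cdot,r_K)$ is continuous, $\Neh$ is bounded on $K\times(0,r_K]$. Lemma~\ref{lem:freq} then gives the doubling estimate
\begin{equation}\label{eq:doubling}
H(x,2r)+r^2\int_{B_r(x)}|\nabla\bu|^2\le C_KH(x,r)\qquad\text{for }x\in K,\ 2r\le r_K .
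\end{equation}
Given centers $x_n\to x_0\in\Omega$ and radii $r_n\to0$, consider the \emph{blow-up sequence}
\[
\bu^n(y)=\frac{\bu(x_n+r_ny)}{h(x_n,r_n)},\qquad\int_{B_1}|\bu^n|^2=1 .
\]
By \eqref{eq:doubling} it is bounded in $H^1(B_R)$ for each $R$. Along a subsequence it converges weakly in $H^1_\loc$, strongly in $L^2_\loc$ and almost everywhere to a map $\bv\in H^1_\loc(\R^N;X)$ with $\int_{B_1}|\bv|^2=1$. We then write $\bu^n\to\bv$. By \eqref{eq:sub}, each $|\bv_i|$ is subharmonic.

\begin{lemma}[No phase is lost]\label{lem:clean}
Let $\bu^n\to\bv$ be a blow-up sequence.
\begin{enumerate}
\item[(a)] Both $\bu$ and $\bv$ are nonzero almost everywhere.
\item[(b)] If $\bv_i\equiv0$ and $R>0$, then $\bu_i^n=0$ a.e. in $B_R$ for large $n$.
\item[(c)] If $x_n\in\Gamma$ for all $n$, then $\bv$ has at least two nontrivial phases.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:mean} and \eqref{eq:doubling}, small balls $B$ centered in a compact subset of $\Omega$ satisfy
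\[
\int_B|\bu|^2\le|B\cap\{\bu\ne0\}|\,\sup_B|\bu|^2\le C\,\frac{|B\cap\{\bu\ne0\}|}{|B|}\int_B|\bu|^2 .
\]
Since $H>0$, the set $\{\bu=0\}$ has no point of density one, so it is negligible. The bound \eqref{eq:mean} and the doubling of $H$ pass to $\bv$, on all balls of $\R^N$. Doubling forces $\int_B|\bv|^2>0$ for every ball $B$, and the same argument applies.

(b) Let $\theta(x,r)=H(x,r)^{-1}\int_{B_r(x)}|\bu_i|^2$. We claim that for some $\eps>0$,
\begin{equation}\label{eq:decay}
|x-x_0|<\eps,\quad r<\eps,\quad\theta(x,r)<\eps\qquad\Longrightarrow\qquad\theta(x,r/2)\le\tfrac12\theta(x,r).
\end{equation}
If not, counterexamples $(x'_n,r'_n)$ for $\eps=1/n$ give a blow-up sequence $\bw^n\to\bw$ with $\bw_i=0$ in $B_1$. By (a), at almost every $y\in B_1$ another phase of $\bw$ is nonzero, and then $\bw^n_i(y)=0$ for large $n$. Hence $|B_1\cap\{\bw_i^n\ne0\}|\to0$. This is a contradiction, because \eqref{eq:mean} and \eqref{eq:doubling} give
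\[
\theta(x_n',r_n'/2)\le C\,|B_1\cap\{\bw_i^n\ne0\}|\;\theta(x'_n,r'_n).
\]

Now suppose $\bv_i\equiv0$. For all $x\in B_{Rr_n}(x_n)$ we have $\theta(x,(R+1)r_n)\le\int_{B_{2R+1}}|\bu_i^n|^2$, which tends to zero. For $n$ large and fixed we may thus iterate \eqref{eq:decay} at every such $x$, and get $\theta(x,2^{-l}(R+1)r_n)\to0$ as $l\to\infty$. As $\bu$ is bounded, $\bu_i$ vanishes at all of its Lebesgue points in $B_{Rr_n}(x_n)$.

(c) Otherwise, by (a) and (b), one phase $\bu_i$ is nonzero a.e. in $B_{r_n}(x_n)$ for large $n$, and so $x_n\in O_i$.
\end{proof}

\begin{lemma}[Homogeneity]\label{lem:homog}
Let $\bu^n\to\bv$ be a blow-up sequence and let $z_n\to z$. If $\Neh(x_n+r_nz_n,Rr_n)\to\gamma$ for every $R>0$, then $(y-z)\cdot\nabla\bv=\gamma\bv$ in $\R^N$. In particular, if $x_n=x_0$ for all $n$, then $\bv$ is homogeneous of degree $\Neh(x_0,0^+)$.
\end{lemma}

\begin{proof}
Integrate the inequality in \eqref{eq:freq}, with center $x_n+r_nz_n$, against $dr/r$ over $(Rr_n,2Rr_n)$. The left side tends to zero, $I/(2H)\to\gamma$ uniformly on this interval, and $\bu^n$ is bounded in $L^2_\loc$. Hence $(y-z_n)\cdot\nabla\bu^n-\gamma\bu^n$ tends to zero in $L^2(B_R(z_n))$, and we pass to the weak limit.
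\end{proof}

\begin{proposition}[Lipschitz bounds]\label{prop:lip}
The map $\bu$, extended by zero, is Lipschitz in $\R^N$. It vanishes on $\Gamma$, and $|\Gamma|=0$. For a blow-up sequence $\bu^n\to\bv$ the convergence is locally uniform, and $\bv$ is locally Lipschitz, and harmonic in $\{\bv\neq0\}$.
\end{proposition}

\begin{proof}
Let $z\in\Gamma$. We first show that $\gamma=\Neh(z,0^+)\ge1$. A blow-up limit $\bv$ with fixed center $z$ is $\gamma$-homogeneous and has two nontrivial phases $\bv_p$, $\bv_q$. Let $d\mu=e^{-|y|^2/2}dy$. For $w=|\bv_i|$ we may test $\Delta w\ge0$ with $we^{-|y|^2/2}$, since $\|w\|_{H^1(B_R)}$ grows polynomially. This gives
\[
\int|\nabla w|^2d\mu\le\int w\,(y\cdot\nabla w)\,d\mu=\gamma\int w^2d\mu .
\]
Choose $c>0$ such that $f=|\bv_p|-c|\bv_q|$ has $\int f\,d\mu=0$. The Gaussian Poincar\'e inequality states that $\int f^2d\mu\le\int|\nabla f|^2d\mu$ for such $f$. As $|\bv_p||\bv_q|=0$, the right side is at most $\gamma\int f^2d\mu$. So $\gamma\ge1$.

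By \eqref{eq:freq}, the function $e^{\lmax r^2/4}h(z,r)/r$ is therefore nondecreasing. Together with \eqref{eq:mean}, this gives
\begin{equation}\label{eq:growth}
\sup_{B_s(z)}|\bu|\le C\,\frac sr\,\sup_{B_r(z)}|\bu|\qquad\text{for }z\in\Gamma,\ s\le r,\ B_r(z)\Subset\Omega .
\end{equation}
Thus $\bu$ has a continuous representative that vanishes on $\Gamma$, and $|\Gamma|=0$ by Lemma~\ref{lem:clean}(a). Next,
\begin{equation}\label{eq:grad}
|\nabla\bu(x)|\le\frac Cr\sup_{B_r(x)}|\bu|\qquad\text{for }x\notin\Gamma,\ B_r(x)\subset\Omega .
\end{equation}
Indeed, let $d=\dist(x,\Gamma)$. If $d\ge r/4$, this is the interior gradient estimate for \eqref{eq:pde}. Otherwise use that estimate in $B_d(x)$, followed by \eqref{eq:growth} with radii $2d$ and $r/2$ at a point of $\Gamma$ nearest to $x$.

With $r=\dist(x,\partial\Omega)$, Lemma~\ref{lem:sub} and \eqref{eq:grad} bound $\nabla\bu$ in $\Omega\setminus\Gamma$. Since $\bu$ is continuous in $\R^N$ and vanishes outside this open set, it is Lipschitz. In the same way, \eqref{eq:grad} and \eqref{eq:mean} show that a blow-up sequence is equi-Lipschitz on each ball. The last assertion follows by passing to the limit in \eqref{eq:pde}.
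\end{proof}

\subsection{Regularity of the free boundary}

Fix $p\ne q$. A \emph{two-plane map} with slope $\zeta\in\R^N$ is a map
\[
P(y)=(\zeta\cdot y)^+\be+(\zeta\cdot y)^-\bff,\qquad \be\in X_p,\quad \bff\in X_q,\quad|\be|=|\bff|=1 .
\]
Consider a rescaling $\bw(y)=c\,\bu(x+ry)$, with $c>0$ and $B_r(x)\subset\Omega$. We call it \emph{$\eps$-flat with slope $\zeta$} if, for some such $P$,
\[
r\le\eps,\qquad\bw(0)=0,\qquad\bw(B_1)\subset X_p\cup X_q,\qquad|\bw-P|\le\eps\ \text{ in }B_1 .
\]

\begin{lemma}[Improvement of flatness]\label{lem:flat}
There are $\tau,\eps_0\in(0,\frac14)$ and $C>0$ with the following property. If $\bw$ is $\eps$-flat with slope $\zeta$, where $\eps\le\eps_0$ and $\frac12\le|\zeta|\le2$, then $\tau^{-1}\bw(\tau\,\cdot)$ is $\frac\eps2$-flat with a slope $\zeta'$ such that $|\zeta'-\zeta|\le C\eps$.
\end{lemma}

\begin{proof}
Let $E(y)=\eps|y|^2+\eps^2$. It suffices to find, for small $\eps$, a two-plane map $P'$ with slope $\zeta'$ such that
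\begin{equation}\label{eq:goal}
|\zeta'-\zeta|\le C\eps,\qquad|\bw-P'|\le CE\quad\text{in }B_{1/4}.
\end{equation}
One then takes $\tau\le1/(4C)$ and $\eps_0\le\tau^2$. To prove \eqref{eq:goal} we may divide $\bw$ by $|\zeta|$, double $\eps$ and rotate, so that $\zeta\cdot y=y_N$, where $y=(y',y_N)$. As $r\le\eps$, the right sides of \eqref{eq:sub}, \eqref{eq:key} and \eqref{eq:pde}, written for $\bw$, are $O(\eps^2)$ in $B_1$. Where $y_N>\eps$ we have $\bw_p\neq0$, and hence $\bw_q=0$. Likewise $\bw_p=0$ where $y_N<-\eps$.

\smallskip
\noindent\textbf{Step 1.} \emph{Each phase stays close to a ray.} Let $g$ be the distance from $\bw_p$ to the ray $[0,\infty)\be$. Then $0\le g\le\eps$, $g=0$ for $y_N\le-\eps$, and $-\Delta g\le C\eps^2$ by \eqref{eq:sub}. We claim that
\begin{equation}\label{eq:ray}
g\le C\eps\,(y_N+\eps)^+\quad\text{in }B_{3/4}.
\end{equation}
This needs proof only at points $z$ with $0<z_N+\eps<\frac18$. Put $t=y_N+\eps$. In the cylinder $\{|y'-z'|<\frac18,\ 0<t<\frac18\}$, the function $\psi=64\eps\big(|y'-z'|^2+Nt(1-t)\big)$ satisfies $-\Delta\psi=128\eps\ge-\Delta g$, and $\psi\ge g$ on the boundary. So $g(z)\le\psi(z)$, which is \eqref{eq:ray}.

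For $y_N\le2\eps$ we use $|\bw_p|-\bw_p\cdot\be\le2g$. For $y_N>2\eps$ we have $\bw_p\cdot\be\ge y_N/2$, so that $|\bw_p|-\bw_p\cdot\be=g^2/(|\bw_p|+\bw_p\cdot\be)\le g^2/y_N$. By \eqref{eq:ray}, and by the same argument for $\bw_q$,
\begin{equation}\label{eq:quadratic}
0\le|\bw_p|-\bw_p\cdot\be\le C\eps^2,\qquad 0\le|\bw_q|-\bw_q\cdot\bff\le C\eps^2\qquad\text{in }B_{3/4}.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{The moduli.} Let $\sigma=|\bw_p|-|\bw_q|$. Then
\[
\bw_p\cdot\be-|\bw_q|\ \le\ \sigma\ \le\ |\bw_p|-\bw_q\cdot\bff .
\]
By \eqref{eq:key}, the Laplacian of the left side is at most $C\eps^2$, and that of the right side is at least $-C\eps^2$. By \eqref{eq:quadratic}, the two sides differ by at most $C\eps^2$. Let $\hat\sigma$ be harmonic in $B_{3/4}$ and equal to $\sigma$ on the boundary. The maximum principle bounds the left side from below by $\hat\sigma-C\eps^2$ and the right side from above by $\hat\sigma+C\eps^2$. Thus $|\sigma-\hat\sigma|\le C\eps^2$.

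We also have $|\hat\sigma-y_N|\le2\eps$ and $\sigma(0)=0$. Interior estimates for $\hat\sigma-y_N$ show that $\zeta'=\nabla\hat\sigma(0)$ satisfies $|\zeta'-\zeta|\le C\eps$ and $\sigma=\zeta'\cdot y+O(E)$ in $B_{1/4}$. Since $|\bw_p|=\sigma^+$, \eqref{eq:quadratic} gives
\begin{equation}\label{eq:along}
\bw_p\cdot\be=(\zeta'\cdot y)^++O(E)\quad\text{in }B_{1/4}.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{The directions.} Let $\bw^\perp=\bw_p-(\bw_p\cdot\be)\be$. Then $|\bw^\perp|\le g\le\eps$, and by \eqref{eq:ray} we have $|\bw^\perp|\le C\eps^2$ in $B_{3/4}\cap\{y_N\le\eps\}$. In the half ball $D=B_{1/2}((0,\eps))\cap\{y_N>\eps\}$ the map $\bw$ does not vanish, so $|\Delta\bw^\perp|\le C\eps^2$ by \eqref{eq:pde}. Let $\mathbf k$ be harmonic in $D$ with boundary values $\bw^\perp(y)-\bw^\perp(y',\eps)$. By the maximum principle, $|\mathbf k|\le2\eps$ and $|\bw^\perp-\mathbf k|\le C\eps^2$.

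Since $\mathbf k$ vanishes on the flat part of $\partial D$, odd reflection gives $\mathbf k=(y_N-\eps)\bc+O(E)$ in $D\cap B_{1/4}$, where $\bc\in X_p$, $\bc\perp\be$ and $|\bc|\le C\eps$. Consequently $\bw^\perp=(\zeta'\cdot y)^+\bc+O(E)$ in all of $B_{1/4}$. As $|\be+\bc|=1+O(\eps^2)$, this and \eqref{eq:along} give
\[
\bw_p=(\zeta'\cdot y)^+\frac{\be+\bc}{|\be+\bc|}+O(E)\quad\text{in }B_{1/4}.
\]
The same argument applies to $\bw_q$, with $(\zeta'\cdot y)^-$, and \eqref{eq:goal} follows.
\end{proof}

Define $\alpha\in(0,1)$ by $\tau^\alpha=\frac12$. Let $\Reh$ be the set of points of $\Gamma$ that have a neighborhood in which, for some $p\ne q$,
\begin{itemize}
\item $\Gamma$ is a $C^{1,\alpha}$ graph with $O_p$ on one side and $O_q$ on the other;
\item $\bu_p$ and $\bu_q$ are $C^1$ up to the graph from their own sides, and $|\nabla\bu_p|=|\nabla\bu_q|\ne0$ on it.
\end{itemize}
The set $\Reh$ is relatively open in $\Gamma$, and \eqref{eq:fbc} holds on it for our choice of eigenfunctions. Let $\Sigma=\Gamma\setminus\Reh$.

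\begin{proposition}[Regular points]\label{prop:regular}
Let $\bu^n\to\bv$ be a blow-up sequence with $x_n\in\Gamma$, and suppose that $\bv$ depends only on $t=y\cdot\nu$, where $|\nu|=1$. Then $x_n\in\Reh$ for large $n$, and the tangent plane to $\Gamma$ at $x_n$ converges to $\nu^\perp$.
\end{proposition}

\begin{proof}
As a function of $t$, the map $\bv$ vanishes at $0$, is nonzero almost everywhere, and is affine on each component of $\{\bv\ne0\}$. No component can be bounded, so $\bv=t^+\bc_++t^-\bc_-$. By Lemma~\ref{lem:clean}(c), $\bc_+\in X_p\setminus\{0\}$ and $\bc_-\in X_q\setminus\{0\}$ with $p\ne q$. In the limit, \eqref{eq:key} says that both $|\bc_+|t^+-|\bc_-|t^-$ and its opposite are superharmonic. So $|\bc_+|=|\bc_-|$, and $P=\bv/|\bc_+|$ is a two-plane map with slope $\nu$.

Let $\bw=\bu^n/|\bc_+|$, $\sigma=|\bw_p|-|\bw_q|$ and $\eps_n=r_n+\sup_{B_2}|\bw-P|$, so that $\eps_n\to0$. For large $n$, Lemma~\ref{lem:clean}(b) gives $\bw(B_2)\subset X_p\cup X_q$. If $z\in B_{1/4}$ is a zero of $\sigma$, then $\bw(z)=0$ and $|z\cdot\nu|\le\eps_n$. Hence $\bw(z+\cdot)$ is $2\eps_n$-flat with slope $\nu$. We iterate Lemma~\ref{lem:flat}. The slope changes by at most $C2^{-l}\eps_n$ at step $l$, so it stays admissible and converges to a vector $\zeta_z$ with
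\begin{equation}\label{eq:expansion}
|\zeta_z-\nu|\le C\eps_n,\qquad|\sigma(y)-\zeta_z\cdot(y-z)|\le C\eps_n|y-z|^{1+\alpha}\quad\text{for }y\in B_1(z).
\end{equation}
Let $z,\tilde z\in B_{1/4}$ be two zeros at distance $d$. Taking $y=\tilde z$ gives $|(z-\tilde z)\cdot\nu|\le C\eps_nd$. Comparing the two expansions in $B_d(z)$ gives $|\zeta_z-\zeta_{\tilde z}|\le Cd^\alpha$.

Since $|\sigma-t|\le2\eps_n$, it follows that in the cylinder $\{|y-t\nu|<\frac18,\ |t|<\frac18\}$ the function $\sigma$ has exactly one zero on each line parallel to $\nu$. By \eqref{eq:expansion}, these zeros form a $C^{1,\alpha}$ graph with normal $\zeta_z$ at $z$. We have $\sigma>0$ above the graph and $\sigma<0$ below it. In the original variables, the two sides lie in $O_p$ and $O_q$, and the graph is $\Gamma$.

An $H^1$ solution of $-\Delta u=\lambda u$ that vanishes on a $C^{1,\alpha}$ portion of the boundary is $C^{1,\alpha}$ up to that portion \cite[Corollary 8.36]{GT}. This applies to the components of $\bw_p$ and $\bw_q$. Their tangential derivatives vanish on the graph, so \eqref{eq:expansion} yields $|\nabla\bw_p(z)|=|\zeta_z|=|\nabla\bw_q(z)|$, which is nonzero.
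\end{proof}

\begin{proposition}[Singular points]\label{prop:singular}
The set $\Sigma$ has Hausdorff dimension at most $N-2$, and is empty if $N=1$. If $N=2$, each $x_0\in\Gamma$ is the center of a disc in which $\Gamma\setminus\{x_0\}$ consists of finitely many arcs of $\Reh$ ending at $x_0$.
\end{proposition}

\begin{proof}
For $N=1$, Proposition~\ref{prop:regular} applies at every point of $\Gamma$. Let $N\ge2$, and fix a compact $K\subset\Omega$ and $\delta\in(0,1)$. We claim that there is $\eta\in(0,r_K)$ such that each set
\[
A=\{x\in\Sigma\cap K:\ |\Neh(x,r)-\gamma|\le\eta\ \text{ for all }r\le\varrho\},\qquad\gamma\ge0,\quad0<\varrho<\eta,
\]
has the following property: for $x\in A$ and $r\le\eta\varrho$, the set $A\cap B_r(x)$ lies within distance $\delta r$ of an affine plane of dimension $N-2$.

Otherwise there are $\eta_n\to0$ and corresponding $\gamma_n,A_n,x_n,r_n$ for which this fails. We can then choose successively $z_n^1,\dots,z_n^{N-1}\in B_1$, with $x_n+r_nz_n^l\in A_n$, each at distance at least $\delta$ from the linear span of the previous ones. The $\gamma_n$ are bounded because $\Neh$ is. Along a subsequence, $\gamma_n\to\gamma$, $\bu^n\to\bv$ and $z_n^l\to z^l$, with $z^1,\dots,z^{N-1}$ linearly independent. Lemma~\ref{lem:homog} gives $y\cdot\nabla\bv=\gamma\bv=(y-z^l)\cdot\nabla\bv$, that is, $z^l\cdot\nabla\bv=0$ for all $l$. By Proposition~\ref{prop:regular}, $x_n\in\Reh$ for large $n$. This contradiction proves the claim.

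By the claim, $A\cap B_r(x)$ is covered by $C_N\delta^{2-N}$ balls of radius $\delta r$ centered in $A$. Given $s>N-2$, choose $\delta$ with $C_N\delta^{s+2-N}\le\frac12$. Each refinement of a finite cover of $A$ by such balls then halves the sum of the $s$-th powers of the radii, so $\Hh^s(A)=0$. The sets $A$ with rational $\gamma$ and $\varrho$ cover $\Sigma\cap K$. Hence $\Hh^s(\Sigma)=0$.

Now let $N=2$, and let $x_n\in\Gamma\setminus\{x_0\}$ tend to $x_0$. Blow up with fixed center $x_0$ and radii $r_n=|x_n-x_0|$. Along a subsequence, $\bu^n\to\bv=r^\gamma\mathbf g(\vartheta)$ in polar coordinates, with $\gamma\ge1$, and $z_n=(x_n-x_0)/r_n$ tends to a unit vector $z$ with $\bv(z)=0$. Where $\mathbf g\ne0$ we have $\mathbf g''+\gamma^2\mathbf g=0$. So each component of $\{\mathbf g\ne0\}$ is an arc of length $\pi/\gamma$, on which $\mathbf g=\sin(\gamma(\vartheta-\vartheta_0))\,\bc$. These arcs are finite in number and cover almost all of the circle, so $z$ has one on each side. It follows that, as $s\to0^+$, $\bv(z+sy)/s$ converges locally uniformly to a nonzero map that depends only on $y\cdot\nu$, where $\nu\perp z$.

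If $s_n\to0$ slowly enough, then $\bu^n(z_n+s_ny)/s_n$ has the same limit. Up to normalization, this is the blow-up sequence with centers $x_n$ and radii $r_ns_n$. By Proposition~\ref{prop:regular}, $x_n\in\Reh$ for large $n$, and the tangent line at $x_n$ tends to $\R z$.

The sequence $x_n$ was arbitrary. So, for some $r_0>0$, the set $\Gamma\cap B_{r_0}(x_0)\setminus\{x_0\}$ lies in $\Reh$ and is transversal to the circles centered at $x_0$. The function $|x-x_0|$ is a proper local diffeomorphism from this set to $(0,r_0)$, hence a finite covering. Its sheets are the required arcs.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Equivalence.} Since $|O_i\setminus\omega_i|=0$ for all $i$ and $|\Gamma|=0$, we have $|\omega_i\triangle O_i|=0$. The $\phi_{i,j}$ are Lipschitz in $\R^N$ and vanish outside $O_i$, so
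\[
\phi_{i,1},\dots,\phi_{i,k_i}\in H^1_0(O_i)\subset\widetilde H^1_0(\omega_i).
\]
By the min-max formula, $\lambda_j(O_i)=\tl_j(\omega_i)$ for $j\le k_i$, and the $\phi_{i,j}$ themselves are eigenfunctions of $O_i$.

By Lemma~\ref{lem:clean}(a), the support of $\sum_j|\phi_{i,j}|$ is $\overline{O_i}$. Its interior lies in $\Omega$ and meets no other $O_l$, so it is contained in $O_i\cup\Gamma$, and hence in $\omega_i$ up to a null set. By the maximality of $O_i$, this interior is $O_i$. This description also gives the uniqueness of the open partition.

\smallskip
\emph{Regularity of the sets.} This is the definition of $\Reh$ together with Proposition~\ref{prop:singular}. In particular, $\Gamma$ is the union of countably many $C^{1,\alpha}$ hypersurfaces and an $\Hh^{N-1}$-null set. So it is rectifiable, of dimension at most $N-1$.

\smallskip
\emph{Spectral gap.} Suppose that $\tl_{k_p}(\omega_p)=\tl_{k_p+1}(\omega_p)=\lambda$. Let $\phi=\phi_{p,k_p}$, and let $\psi$ be a normalized $\lambda$-eigenfunction orthogonal to all the $\phi_{p,j}$. Everything proved so far also holds with $\phi$ replaced by $\psi$ or by $(\phi+\psi)/\sqrt2$, with the same sets $O_i$ and the same coefficients. Let $\Sigma^*$ be the union of the three singular sets. On $(\Gamma\cap\partial O_p)\setminus\Sigma^*$, the three versions of \eqref{eq:fbc} show that the normal derivatives from $O_p$ satisfy
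\[
(\partial_\nu\phi)^2=(\partial_\nu\psi)^2=\tfrac12(\partial_\nu\phi+\partial_\nu\psi)^2 .
\]
This forces $\partial_\nu\phi=0$. As $\phi$ vanishes outside $O_p$, it is a weak solution of $-\Delta\phi=\lambda\phi$ in $\Omega\setminus\Sigma^*$, and so it is analytic there. This open set is connected, because a relatively closed $\Hh^{N-1}$-null set does not disconnect a domain. Since $\phi=0$ in the nonempty open set $O_q$ for $q\ne p$, we get $\phi\equiv0$, a contradiction.

\smallskip
\emph{Regularity of the eigenfunctions.} By the spectral gap, $\phi_{i,1},\dots,\phi_{i,k_i}$ span $E_{k_i}$, so $E_{k_i}\subset\mathrm{Lip}(\overline\Omega)$. Any other orthonormal choice of eigenfunctions differs from ours by an orthogonal transformation within each eigenspace. The coefficient $a_{i,j}$ is constant on each eigenspace, so $\sum_ja_{i,j}|\nabla\phi_{i,j}|^2=|\nabla\bu_i|^2$ does not depend on the choice. Hence \eqref{eq:fbc} holds on the same set $\Reh$ for every choice.
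\end{proof}

\end{document}
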